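\documentclass[reqno,oneside,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{times,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem*{thm-A}{Theorem A}
\newtheorem*{thm-B}{Theorem B}

\def\R{\mathbf{R}}
\def\Z{\mathbf{Z}}
\def\bfk{\mathbf{k}}
\def\Fp{\mathbf{F}_p}
\def\P{\mathbb{P}}
\def\Hirz{\mathbb{F}}
\def\U{\mathcal{U}}
\def\OO{\mathcal{O}}
\def\m{\mathfrak{m}}
\def\Hy{\mathsf{Hyp}}
\def\Bub{\mathsf{Bub}}
\def\Aut{\mathsf{Aut}}
\def\Bir{\mathsf{Bir}}
\def\NS{\mathsf{NS}}
\def\GL{\mathsf{GL}}
\def\PGL{\mathsf{PGL}}
\def\SL{\mathsf{SL}}
\def\sm{\smallsetminus}
\newcommand{\FW}{\textup{(FW)}}
\numberwithin{equation}{section}

\begin{document}

\title[Birational groups with Property (FW)]
{Birational groups with Property (FW): short proofs of the theorems of Cantat and Cornulier}
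\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cantat and Cornulier proved that groups of birational transformations with Property~(FW) are
pseudo-regularizable, and classified them in dimension~$2$. We give short proofs of both theorems,
in all characteristics and without any assumption of finite generation. For surfaces, we apply the
definition of Property~(FW) directly to infinitely near points and to divisor classes.
No cube complex, no cubulation of arithmetic groups, and no result on affine surfaces is needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Birational transformations and Property {\FW}}
Varieties are reduced, irreducible, and defined over an algebraically closed field $\bfk$. We write
$\Bir(X)$ for the group of birational transformations of a variety $X$ and $\Aut(X)$ for its group of
automorphisms. An element of $\Bir(X)$ is a {\bf pseudo-automorphism} if it restricts to an isomorphism
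between two open subsets whose complements have codimension $\geq 2$.

Suppose that a group $\Gamma$ acts on a set $S$. A subset $A$ of $S$ is {\bf commensurated} if the
symmetric difference $A\triangle gA$ is finite for all $g\in\Gamma$. It is {\bf transfixed} if
$A\triangle B$ is finite for some $\Gamma$-invariant subset $B$ of $S$. The group $\Gamma$ has
{\bf Property {\FW}} when, in all of its actions, every commensurated subset is transfixed. Examples include
discrete groups with Kazhdan's Property~(T), and $\SL_2(\Z[\sqrt5])$ (see \cite{Cornulier:FW}).

\subsection{Pseudo-regularization and classification}
Our purpose is to prove the two main theorems of Cantat and Cornulier \cite{CC}.

\begin{thm-A}
{\sl Let $X$ be a projective variety, and let $\Gamma\subset\Bir(X)$ be a group with Property {\FW}.
There are a projective variety $Y$, a birational map $\varphi\colon Y\dashrightarrow X$, and a dense open
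subset $\U$ of $Y$ on which $\varphi^{-1}\circ\Gamma\circ\varphi$ acts by pseudo-automorphisms.}
\end{thm-A}

\begin{thm-B}
{\sl Let $X$ be a smooth projective surface, and let $\Gamma\subset\Bir(X)$ be an infinite group with
Property {\FW}. There is a birational map $\varphi\colon Y\dashrightarrow X$ with
$\varphi^{-1}\circ\Gamma\circ\varphi\subset\Aut(Y)$, where $Y$ is $\P^2$, a Hirzebruch surface $\Hirz_m$
with $m\geq1$, or a product $C\times\P^1$ for some curve $C$. In positive characteristic, $Y=\P^2$.}
\end{thm-B}

\subsection{Earlier proofs}
In \cite[\S\S4--5]{CC}, Theorem~A comes from the action of $\Bir(X)$ on divisorial valuations, together with
Zariski's theorem that these valuations are geometric. Cornulier \cite{Cornulier:Reg}, using partial actions, and
Lonjou and Urech \cite{LU}, using cube complexes, obtained by longer arguments the stronger conclusion that
$\Gamma$ can be made to act by automorphisms.

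The original proof of Theorem~B has two parts \cite[\S\S7--8]{CC}. One part makes $\Gamma$ act by automorphisms on a
projective surface. It relies on the work of Danilov and Gizatullin on affine surfaces, and on a theorem of
Farley and Hughes on Thompson's group. The other part classifies such actions. It starts from the theorem of Bergeron,
Haglund and Wise that suitable arithmetic hyperbolic lattices act properly on {\sc cat}$(0)$ cube complexes
\cite{BHW,BW}, and continues with a case by case study.

Lonjou and Urech simplified the first part. They organize all smooth projective models of $X$ into a cube complex,
prove that it is {\sc cat}$(0)$, and apply the fixed point theorem of Gerasimov and Roller (see \cite{LU} and the survey
\cite{Lonjou}). Their argument, followed by \cite[\S7.3]{CC}, is the simplest earlier proof of Theorem~B that we know.
Zhao \cite{Zhao} recently treated higher rank lattices for which Property {\FW} is not known, by superrigidity and
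cohomological methods.

\subsection{The present proofs}
For Theorem~A we keep the idea of \cite{CC}, namely that the set of hypersurfaces is commensurated, and the gain is
modest. We only use hypersurfaces on the translates of $X$ by $\Gamma$. Then $Y$ is the joint graph of finitely many elements
of $\Gamma$, and we need neither Zariski's theorem, nor normalization, nor a study of contracted hypersurfaces.

The main gain is in Theorem~B, whose proof consists of three short arguments.

\smallskip
(1) Property {\FW} gives an invariant set that differs by finitely many elements from the set of infinitely near
points of $X$. After a finite deletion it is a forest, and its roots are the points of a projective
surface on which $\Gamma$ acts (Section~\ref{par:surfaces-I}). The points we use correspond to the hyperplanes of
the complex of \cite{LU}, but the complex is not needed. The deletion plays the role of the separation lemma of
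\cite[\S3]{Cornulier:Reg}; it is done by a counting argument which is familiar for vertex covers of graphs \cite{BG}. The
construction of the surface is patterned on the classical proof of the uniqueness of minimal models.

\smallskip
(2) The action on the N\'eron--Severi group has finite image (Proposition~\ref{pro:lattice}). As in
\cite{BHW}, we use rational hyperplanes as walls. But we do not construct a proper action: to show that an isometry $g$
has finite order, the bisector of $h$ and $gh$ suffices, for a single vector $h$ of positive square.

\smallskip
(3) No finite index subgroup of $\Gamma$ fixes a point together with a tangent direction. This is observed for the plane
in \cite[\S7.3]{CC}. On an arbitrary surface it forces the $(-1)$-curves to be disjoint, so that the whole group
$\Gamma$ descends to a minimal surface (Section~\ref{par:surfaces-II}).

\smallskip
No result of \cite{CC,Cornulier:FW,Cornulier:Reg,LU} enters the proofs. The classical theorems on surfaces and algebraic groups
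that we use are stated in Sections~\ref{par:bubble} and~\ref{par:classical}.

\section{Groups with Property {\FW}}

\subsection{Elementary properties}
Property {\FW} clearly passes to quotients. The next lemma is well known (see \cite{Cornulier:FW}).

\begin{lem}\label{lem:FW}
Let $\Gamma$ be a group with Property {\FW}.
\begin{enumerate}
\item Its finite index subgroups have Property {\FW}.
\item If $\Gamma$ is the union of subgroups $\Gamma_1\subset\Gamma_2\subset\cdots$, then $\Gamma=\Gamma_n$ for some $n$.
In particular, if $\Gamma$ is countable, it is finitely generated.
\item If $\Gamma$ is virtually solvable, it is finite.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let a finite index subgroup $\Lambda$ act on $S$ and commensurate $A$. Choose a set $T\ni1$ of representatives of
$\Gamma/\Lambda$. In the induced $\Gamma$-set $\bigsqcup_{t\in T}tS$, the subset $\bigsqcup_{t\in T}tA$ is commensurated. So it
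differs by a finite set from an invariant set $B$, and $A$ differs by a finite set from the $\Lambda$-invariant set $B\cap S$.

(2) In $\bigsqcup_n\Gamma/\Gamma_n$, the set of trivial cosets is commensurated. An invariant set which differs from it by
a finite set meets $\Gamma/\Gamma_n$ in exactly one point for large $n$, and then $\Gamma_n=\Gamma$.

(3) By (1) and induction on the derived length, we may assume that $\Gamma$ is abelian. If it is infinite, embed a countably
infinite subgroup into a countable divisible abelian group, and extend this homomorphism to $\Gamma$. The image is infinite, and
finitely generated by (2), so it maps onto $\Z$. But $\Z$ commensurates the set of positive integers without transfixing it.
\end{proof}

\subsection{Isometries of Lorentzian lattices}

\begin{pro}\label{pro:lattice}
Let $N\simeq\Z^\rho$ be endowed with an integral symmetric bilinear form of signature $(1,\rho-1)$. Every group $\Lambda$ of
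isometries of $N$ with Property {\FW} is finite.
\end{pro}

\begin{proof}
Passing to a subgroup of index $\leq2$, we assume that $\Lambda$ preserves each of the two convex cones that form
$\{u\in N\otimes\R\,;\ u^2>0\}$. Fix $h\in N$ with $h^2>0$, and a norm on $N\otimes\R$.

\smallskip
{\bf Step 1.--} {\sl Let $S\subset N$ be an orbit of $\Lambda$. Either $w\cdot h>0$ for all but finitely many $w\in S$, or
$w\cdot h<0$ for all but finitely many $w\in S$.}

Let $f\in\Lambda$. The form is negative definite on $u^\perp$ for each $u$ in the segment $[h,fh]$. By compactness, there is
$c>0$ such that $-x^2\geq c\Vert x\Vert^2$ whenever $x$ is orthogonal to a point of this segment. All elements of $S$ have the
same square, so only finitely many of them are orthogonal to a point of $[h,fh]$. Hence $S\cap h^\perp$ is finite, and the sets
\[
A=\{w\in S\,;\ w\cdot h>0\}\quad\text{and}\quad fA=\{w\in S\,;\ w\cdot fh>0\}
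\]
differ by a finite set. By Property {\FW}, $A$ is transfixed. As $S$ is a single orbit, $A$ or $S\sm A$ is finite.

\smallskip
{\bf Step 2.--} Let $g\in\Lambda$. For $n\in\Z$, set
\[
v=gh-h,\qquad a_n=(g^nh)\cdot h,\qquad b_n=(g^nv)\cdot h=a_{n+1}-a_n .
\]
Since $g$ is an isometry, $a_{-n}=a_n$, and therefore $b_{-n-1}=-b_n$. By Step~1, the vectors $g^nv$ cannot be pairwise
distinct. So $g^mv=v$ for some $m\geq1$, the sequence $(b_n)$ is $m$-periodic, and
\[
a_m-a_0=b_0+\cdots+b_{m-1}=b_{-m}+\cdots+b_{-1}=a_0-a_m .
\]
Thus $a_m=a_0$. This says that $g^mh-h$ is orthogonal to $h$ and has square $2a_0-2a_m=0$; hence $g^mh=h$. The stabilizer of $h$
acts faithfully on the definite lattice $N\cap h^\perp$, so it is finite, and $g$ has finite order.

By Minkowski's lemma, the kernel of $\GL_\rho(\Z)\to\GL_\rho(\Z/3\Z)$ is torsion free. The torsion group $\Lambda$ therefore
embeds into $\GL_\rho(\Z/3\Z)$.
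\end{proof}

\subsection{Subgroups of $\PGL_2(\bfk)$ in positive characteristic}
The following lemma serves only for the last sentence of Theorem~B. The argument is that of Serre and Bass \cite{Serre,Bass}.

\begin{lem}\label{lem:pgl2}
If $\bfk$ has characteristic $p>0$, every subgroup $\Lambda$ of $\PGL_2(\bfk)$ with Property {\FW} is finite.
\end{lem}

\begin{proof}
Let $L\subset\bfk$ be the smallest field with $\Lambda\subset\PGL_2(L)$. By Lemma~\ref{lem:FW}(2), $L$ is not the union of an
increasing sequence of proper subfields. So its transcendence degree over $\Fp$ is finite: otherwise, exhaust a transcendence basis
by an increasing sequence of proper subsets $T_n$, and take the algebraic closures of the $\Fp(T_n)$ in $L$. Thus $\Lambda$ is
countable, hence finitely generated, and $L$ is a finitely generated field.

Consider the regular function $\tau=\mathrm{tr}^2/\det$ on $\PGL_2$, and a discrete valuation $\nu$ of $L$ with value group $\Z$.
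The group $\PGL_2(L)$ acts on the tree of classes of lattices in $L^2$ \cite[\S II.1]{Serre}. If $o$ is the class of the standard
lattice and $g$ is represented by the matrix $(g_{ij})$, then
\[
\mathrm{dist}(o,go)=\nu(\det(g_{ij}))-2\min_{i,j}\nu(g_{ij})\geq-\nu(\tau(g)).
\]
The set $A$ of oriented edges pointing towards $o$ satisfies $\vert A\triangle gA\vert=2\,\mathrm{dist}(o,go)$. It is transfixed by
$\Lambda$, so this number is bounded on $\Lambda$, and $\nu\circ\tau$ is bounded below on $\Lambda$. Since
$\tau(g^2)=(\tau(g)-2)^2$, squaring would double any negative value; so $\nu\circ\tau\geq0$ on $\Lambda$.

Every element of $L$ which is transcendental over $\Fp$ has a pole at some discrete valuation. Hence $\tau(\Lambda)$ lies in the
algebraic closure of $\Fp$ in $L$, a finite field. The Zariski closure of $\Lambda$ is then a proper subgroup of $\PGL_2(\bfk)$.
Its dimension is at most $2$, so it is virtually solvable, and Lemma~\ref{lem:FW}(3) applies.
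\end{proof}

\section{Models and pseudo-regularization}

\subsection{Points as local rings}\label{par:models}
Let $X$ be a projective variety and $K=\bfk(X)$. A {\bf model} is a projective variety $Y$ with a $\bfk$-isomorphism
$\bfk(Y)\simeq K$; any two models are related by a canonical birational map. Following Zariski, we identify each point of the scheme
$Y$ with its local ring, so that $Y$ becomes a set of subrings of $K$. A local ring $R'$ {\bf dominates} a local ring $R$ if
$R\subset R'$ and $\m_R\subset\m_{R'}$. We use three standard facts.
\begin{itemize}
\item[(a)] For two models $Y$ and $Z$, the set $Y\cap Z$ is a dense open subset of both, on which the canonical birational map is
an isomorphism.
\item[(b)] If this map is a morphism $Y\to Z$, each point of $Y$ dominates its image.
\item[(c)] A local subring of $K$ dominates at most one point of a given model. A valuation ring of $K$ containing $\bfk$ dominates
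exactly one.
\end{itemize}
The group $\Bir(X)$ acts on $K$, hence on its subrings and on models. By (a), an element of $\Bir(X)$ that permutes the closed
points of $Y$ is an automorphism of $Y$.

For an open subset $\U$ of a model, let $\Hy(\U)$ be the set of its local rings of dimension $1$; they correspond to the irreducible
hypersurfaces of $\U$. By (a), the set $\Hy(Y)\triangle\Hy(Z)$ is finite for all models $Y$ and $Z$.

\subsection{Proof of Theorem A}
Let $A$ be the set of elements of $\Hy(X)$ that lie in the smooth locus. They are discrete valuation rings, and $\Hy(X)\sm A$ is
finite. So $A$ is a commensurated subset of the $\Gamma$-set $S=\bigcup_{g\in\Gamma}gA$, and there is an invariant set $B\subset S$
with $A\triangle B$ finite. In particular,
\[
B\subset g_1A\cup\cdots\cup g_nA
\]
for finitely many $g_i\in\Gamma$. Let $Y$ be the closure of the image of the diagonal rational map
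$X\dashrightarrow g_1X\times\cdots\times g_nX$. This is a model, with a morphism onto each $g_iX$.

Let $R\in g_iA$. By (c) and (b), $R$ dominates a point $y$ of $Y$, and $y$ dominates a point of $g_iX$, which must be $R$ itself.
Hence $y=R$. This shows that $B\subset\Hy(Y)$. The complement of $B$ in $\Hy(Y)$ is finite; removing the corresponding
hypersurfaces from $Y$, we get a dense open subset $\U$ with $\Hy(\U)=B$.

By (a), each $g\in\Gamma$ induces an isomorphism from $\U\cap g^{-1}\U$ to $g\U\cap\U$. These two open subsets of $\U$ contain the
invariant set $B$, so their complements have codimension $\geq2$. \qed

\section{Surfaces I: regularization}\label{par:surfaces-I}

From now on $X$ is a smooth projective surface, all models are smooth, and a {\bf point} is a closed point of some model, viewed
as a subring of $K$.

\subsection{The forest of infinitely near points}\label{par:bubble}
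We need two classical theorems \cite[\S V.5]{Hartshorne}. First, given two models, there is a third one which is obtained from each
of them by finitely many blow-ups of points. Second (Castelnuovo), every $(-1)$-curve of a model, that is, every smooth rational
curve of self-intersection $-1$, is the exceptional curve of the blow-up of a point on another model.

The {\bf children} of a point $p$ are the points of the exceptional curve of its blow-up, and $p$ is a {\bf parent} of each of them.
The children depend only on the ring $p$, and they dominate it strictly. They also determine it: since $\pi_*\OO=\OO$ for a
blow-up $\pi$,
\begin{equation}\label{eq:parent}
p\ \text{is the intersection, in $K$, of its children.}
\end{equation}
A {\bf chain} is a sequence of points $p_0,\ldots,p_n$, with $n\geq0$, in which $p_{i+1}$ is a child of $p_i$. Manin's
{\bf bubble space} $\Bub(Y)$ is the set of endpoints of the chains that start on the model $Y$.

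\begin{lem}\label{lem:bubble}
Let $Y$ and $Z$ be models.
\begin{enumerate}
\item The points of $Y$ have no parent in $\Bub(Y)$. The other elements of $\Bub(Y)$ have exactly one parent in $\Bub(Y)$.
\item If $Y'$ is the blow-up of $Y$ at $p$, then $\Bub(Y')=\Bub(Y)\sm\{p\}$.
\item The set $\Bub(Y)\triangle\Bub(Z)$ is finite.
\end{enumerate}
\end{lem}

\begin{proof}
A chain that starts on $Y$ is determined by its endpoint $r$. Indeed, by fact (c), $p_0$ is the only point of $Y$ dominated by $r$,
and $p_{i+1}$ is the only child of $p_i$ dominated by $r$; the chain stops when it first reaches $r$, because the inclusions are
strict. This gives (1). The chains that start on $Y'$ correspond to those that start on $Y$, except the one reduced to $p$. This
gives (2), and (3) follows by passing to a common blow-up.
\end{proof}

Say that two distinct points are {\bf in conflict} if they have a common child. By (1), there is no conflict inside a bubble space.

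\begin{eg}
Blow up two points $p$ and $p'$ of $\P^2$, and contract the strict transform of the line through them onto a point $q$ of
$\P^1\times\P^1$. The exceptional curves of $p$ and $q$ meet, so $p$ and $q$ are in conflict.
\end{eg}

\subsection{Regularization}
The next statement is known \cite{CC,LU}; we derive it directly from the definition of Property {\FW}.

\begin{thm}\label{thm:regularization}
If $\Gamma\subset\Bir(X)$ has Property {\FW}, it acts by automorphisms on some smooth projective model of $X$.
\end{thm}

\begin{proof}
The group $\Gamma$ acts on the set of all points, and preserves the relation between parents and children. Since
$g\Bub(X)=\Bub(gX)$, it commensurates $\Bub(X)$. Choose an invariant set of points $B$ with $B\triangle\Bub(X)$ finite.

\smallskip
{\bf Step 1.--} {\sl We may assume that there is no conflict in $B$.}

Consider the $\Gamma$-invariant graph with vertex set $B$ whose edges are the conflicts. Each edge has an endpoint in the finite set
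$F=B\sm\Bub(X)$. So the vertices of infinite degree belong to $F$; delete them. Only finitely many edges remain, because each of
them contains an element of $F$ of finite degree; delete their endpoints. We have removed a finite invariant subset from $B$, and no
conflict is left.

\smallskip
{\bf Step 2.--} Blow up successively the finitely many points of $\Bub(X)\sm B$, together with the points of the chains that lead
to them from $X$. This produces a model whose bubble space is contained in $B$. Among all models with this property, choose $Y$ for
which the finite set $B\sm\Bub(Y)$ has the fewest elements. We claim that
\[
\Bub(Z)\subset B\quad\Longrightarrow\quad\Bub(Z)\subset\Bub(Y)
\]
for every model $Z$.

Otherwise, let $p$ be an element of the finite set $\Bub(Z)\sm\Bub(Y)$ which is maximal for the inclusion of rings. Its children
belong to $\Bub(Z)$, hence to $\Bub(Y)$ by maximality. None of them has a parent in $\Bub(Y)$, for this parent would be in conflict
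with $p$ inside $B$. By Lemma~\ref{lem:bubble}(1), all children of $p$ are points of $Y$.

Let $W$ be the blow-up at $p$ of a model containing $p$, and let $E\subset W$ be the exceptional curve. We have just shown that $E$
is contained in $W\cap Y$, which is open in both $W$ and $Y$. So $E$ is a $(-1)$-curve of $Y$. Contract it, to get a model $Y'$. By
\eqref{eq:parent}, the image of $E$ is the point $p$. Thus $\Bub(Y')=\Bub(Y)\cup\{p\}\subset B$, which contradicts the choice of $Y$.

\smallskip
{\bf Step 3.--} Applied to the models $gY$, $g\in\Gamma$, the claim shows that $\Bub(Y)$ is $\Gamma$-invariant. So $\Gamma$ permutes
the elements of $\Bub(Y)$ that have no parent in $\Bub(Y)$. These are the points of $Y$; hence $\Gamma\subset\Aut(Y)$.
\end{proof}

\section{Surfaces II: classification}\label{par:surfaces-II}

\subsection{Classical results}\label{par:classical}
Let $Y$ be a smooth projective surface, and let $\NS(Y)$ be its group of divisors modulo numerical equivalence. By the Hodge index
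theorem, this is a lattice of signature $(1,\rho(Y)-1)$, where $\rho(Y)$ is the Picard number. Denote by $G$ the kernel of the
action of $\Aut(Y)$ on $\NS(Y)$. The following results hold in every characteristic.
\begin{itemize}
\item[(i)] The group $G$ is an algebraic group, with finitely many components, and it acts algebraically on $Y$
\cite{Matsusaka,Grothendieck}.
\item[(ii)] A connected algebraic group is an extension of an abelian variety by a connected linear algebraic group (Chevalley,
see \cite{Conrad}).
\item[(iii)] If a connected linear algebraic group acts non-trivially on $Y$, then $Y$ is ruled, that is, birational to the product of
a curve and $\P^1$ (Matsumura, see \cite[Theorem~1]{Popov}).
\item[(iv)] If $Y$ is ruled and has no $(-1)$-curve, it is $\P^2$ or a $\P^1$-bundle over a smooth projective curve. The
$\P^1$-bundles over $\P^1$ are $\P^1\times\P^1$ and the $\Hirz_m$, $m\geq1$ \cite[Chapters~11--12]{Badescu}.
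\item[(v)] The automorphism group of a smooth projective curve of genus $\geq1$ is virtually abelian
\cite[Chapters~IV--V]{Hartshorne}.
\end{itemize}

\subsection{Stabilizers of flags}
A {\bf flag} is a point $y$ of $Y$ together with a line in the tangent plane $T_yY$.

\begin{lem}\label{lem:flag}
The stabilizer of a flag in $G$ is solvable.
\end{lem}

\begin{proof}
Let $(\OO,\m)$ be the local ring of $y$, and let $G_n$ be the group of elements of $G$ that fix $y$ and act trivially on $\OO/\m^n$.
These closed subgroups decrease, and their intersection is trivial because $\bigcap_n\m^n=0$. By (i), $G$ is noetherian, so $G_n$ is
trivial for some $n$. Then $G_2$ acts faithfully on $\OO/\m^n$, and trivially on each $\m^i/\m^{i+1}$; hence it is nilpotent. The
quotient of the stabilizer of the flag by $G_2$ is a triangular subgroup of $\GL(T_yY)$.
\end{proof}

\subsection{Proof of Theorem B}
By Theorem~\ref{thm:regularization}, there are models on which $\Gamma$ acts by automorphisms. Choose one, $Y$, with the smallest
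Picard number. By Proposition~\ref{pro:lattice}, the group $\Gamma_0=\Gamma\cap G$ has finite index in $\Gamma$. Since $\Gamma$ is
infinite, it is not virtually solvable (Lemma~\ref{lem:FW}). Lemma~\ref{lem:flag} therefore gives:
\begin{equation}\label{eq:noflag}
\text{\sl no finite index subgroup of $\Gamma$ fixes a flag.}
\end{equation}

{\bf Step 1.--} {\sl The surface $Y$ has no $(-1)$-curve.}

Each $(-1)$-curve $E$ is $\Gamma_0$-invariant, because $g(E)\cdot E=-1$ for $g\in\Gamma_0$. Suppose that $E$ meets another
$(-1)$-curve $E'$. A finite index subgroup of $\Gamma_0$ then fixes a point of the finite set $E\cap E'$, and the tangent line to $E$
at this point, against \eqref{eq:noflag}. So the $(-1)$-curves are pairwise disjoint. Their classes are orthogonal, so there are
finitely many of them. Contract them all. Since $\Gamma$ permutes these curves, \eqref{eq:parent} shows that it permutes the points
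of the new model, and so acts on it by automorphisms. By minimality of $\rho(Y)$, there was no curve to contract.

\smallskip
{\bf Step 2.--} {\sl The surface $Y$ is $\P^2$ or a $\P^1$-bundle over a curve.}

The identity component of $G$ contains a finite index subgroup of $\Gamma$, so it is not abelian. By (ii), it contains a non-trivial
connected linear algebraic group. Now apply (iii) and (iv).

If $Y=\P^2$, the theorem is proved. So we assume that $Y$ is a $\P^1$-bundle over a curve $C$, and we must show that $\bfk$ has
characteristic $0$ and that $Y$ is in the list.

\smallskip
{\bf Step 3.--} {\sl The characteristic of $\bfk$ is $0$.}

If $F$ is a fiber and $g\in\Gamma_0$, then $g(F)\cdot F=0$, so $g(F)$ is a fiber. Thus $\Gamma_0$ acts on $C$. If its image in
$\Aut(C)$ is infinite, then $C=\P^1$ by (v) and Lemma~\ref{lem:FW}, and the characteristic is $0$ by Lemma~\ref{lem:pgl2}. In this
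case (iv) ends the proof of the theorem.

Otherwise, a finite index subgroup $\Gamma_1$ of $\Gamma_0$ preserves every fiber. An automorphism that preserves the fibers and fixes
a point also fixes the tangent line to the fiber at this point. So, by \eqref{eq:noflag}, $\Gamma_1$ has no finite orbit in $Y$. Its
image in $\Aut(F)\simeq\PGL_2(\bfk)$ is therefore infinite, and the characteristic is again $0$ by Lemma~\ref{lem:pgl2}.

\smallskip
{\bf Step 4.--} {\sl In this last case, $Y\simeq C\times\P^1$.}

Let $H$ be the identity component of the Zariski closure of $\Gamma_1$ in $G$. It preserves every fiber and has no fixed point. A proper
closed connected subgroup of $\PGL_2(\bfk)$ is solvable and fixes a point of $\P^1$; hence $H\to\Aut(F)$ is onto for every fiber $F$.
Its kernel $H_F$ is solvable by Lemma~\ref{lem:flag}. For any fiber $F'$, the image of $H_F$ in the simple group $\Aut(F')$ is normal
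and solvable, hence trivial. So $H_F$ is trivial and, the characteristic being $0$, the map $H\to\Aut(F)$ is an isomorphism for
every $F$.

Let $P$ be a Borel subgroup of $H$. It fixes exactly one point in each fiber, and is the full stabilizer of this point. Its fixed
locus $\Sigma$, with the reduced structure, is closed in $Y$ and maps bijectively onto $C$; so it is an irreducible curve. The morphism
\[
\Sigma\times H/P\to Y,\qquad (s,gP)\mapsto g(s)
\]
is bijective too. In characteristic $0$, a bijective morphism from a variety to a smooth variety is an isomorphism, by Zariski's
main theorem. Hence $\Sigma\simeq C$ and $Y\simeq\Sigma\times H/P\simeq C\times\P^1$. \qed

\end{document}
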